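\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}

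\title[Multipliers of Endpoint Sobolev Spaces]{Boundedness Thresholds for Fourier Multipliers of Endpoint Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15; Secondary 43A22, 46E35, 60G42}
\keywords{Fourier multiplier, Sobolev space, Ornstein non-inequality, zigzag martingale, divergence equation}

\begin{document}

\begin{abstract}
We determine all inclusions between the Fourier multiplier algebras of the
Sobolev spaces $W^{k,1}$ and $W^{k,\infty}$ on $\T^d$ and $\R^d$, $d\ge2$. Both
scales increase strictly with $k$, and they agree only at $k=0$. More precisely,
whenever $1\le a\le b\le\infty$, there is a multiplier that is bounded on
$W^{k,1}$ exactly for $k\ge a$ and on $W^{k,\infty}$ exactly for $k\ge b$. The
proof constructs multipliers whose norms on several spaces at once are governed
by inequalities for martingales moving in finitely many directions. It also shows
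that, in dimension at least three, a scalar $\C$-elliptic system is determined by
its endpoint multipliers, and that the ranges of the divergence operators of
successive orders decrease strictly at both endpoints.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From measures to multipliers of Sobolev spaces}

Let $\T=\R/2\pi\Z$, with normalized Haar measure. A sequence $m:\Z^d\to\C$ acts
on trigonometric polynomials by $\widehat{T_mu}=m\widehat u$. For an integer
$k\ge0$ and $1\le p\le\infty$, we write $\M_{k,p}$ for the algebra of all $m$
such that
\[
  \norm{T_mu}_{W^{k,p}}\le C\norm u_{W^{k,p}}
\]
for every trigonometric polynomial $u$. For $p=\infty$ these are the multipliers
of $W^{k,\infty}$, and also those of $C^k$. On $\R^d$ the definition is the same,
with bounded measurable symbols and Schwartz test functions.

In two classical situations the order $k$ plays no role. If $1<p<\infty$, Bessel
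potentials identify $\M_{k,p}$ with $\M_{0,p}$. If $d=1$, the operator
$(1+d/dx)^k$ does so for every $p$, and the endpoint multipliers are the Fourier
transforms of finite measures. Neither argument applies when $d\ge2$ and
$p\in\{1,\infty\}$. Indeed, a derivative of order $k$ is then controlled by other
derivatives of that order only if it is a linear combination of them. This is due
to Ornstein \cite{Ornstein} for $p=1$ and to de Leeuw and Mirkil
\cite{deLeeuwMirkil} for $p=\infty$.

The endpoint multipliers were studied by Poornima
\cite{Poornima1982,Poornima1983}, who showed that in several variables they need
not come from measures. Much of the later work concerns the properties of
measures that survive. Bonami and Poornima \cite{BonamiPoornima} proved that a
multiplier of the homogeneous space $\dot W^{k,1}(\R^d)$ which is homogeneous of
degree zero must be constant. Kazaniecki and Wojciechowski \cite{KW2016} proved
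that all multipliers of $\dot W^{1,1}(\R^d)$ are continuous, and Curc\u a
\cite{Curca} treated $\dot W^{k,1}$ and $\dot W^{k,\infty}$. Recently, Curc\u a
and Wojciechowski \cite{CW} established a form of Wiener's theorem on averages of
Fourier coefficients for both $\M_{k,1}$ and $\M_{k,\infty}$. These necessary
conditions hold for every $k$, so they do not separate the algebras.

\subsection{The two scales and the comparison problem}

The known relations are
\begin{equation}
  \M_{0,1}=\M_{0,\infty},
  \qquad
  \M_{k,p}\subset\M_{k+1,p},
  \qquad
  \M_{k,\infty}\subset\M_{k,1}.
  \label{eq:known}
\end{equation}
The second holds because $T_m$ commutes with derivatives. For the third, the
Hahn--Banach theorem shows that $m\in\M_{k,\infty}$ if and only if there are
finite measures $\mu_{\alpha\beta}$ with
\begin{equation}
  \partial^\alpha T_mu=\sum_{|\beta|\le k}\mu_{\alpha\beta}*\partial^\beta u
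  \qquad(|\alpha|\le k);
  \label{eq:matrix}
\end{equation}
see \cite[Section~2]{CW}. Kernels with this property already appear in
\cite{Poornima1982}, where their class is called $B^k$.

Two questions arise for $k\ge1$. First, do the algebras keep growing with $k$?
Second, is $\M_{k,\infty}=\M_{k,1}$, so that \eqref{eq:matrix} describes all
multipliers of $W^{k,1}$? The latter possibility is raised in
\cite[Subsection~3.2]{CW}. It would reduce the Wiener theorem for $W^{k,1}$ to the
one for $W^{k,\infty}$, whereas that paper proves the two by different methods.
We know of no published answer to either question.

\subsection{Main results and organization}

Throughout the paper $d\ge2$ and $p\in\{1,\infty\}$. By \eqref{eq:known}, the
behavior of $m$ on both scales is recorded by its two \emph{thresholds}
\[
  \kappa_p(m):=\min\{k\ge0:m\in\M_{k,p}\},
  \qquad \min\varnothing:=\infty.
\]
Our first theorem says that \eqref{eq:known} is the only restriction on them.

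\begin{theoremA}
Let $a,b\in\{0,1,2,\ldots,\infty\}$. On $\T^d$, and also on $\R^d$, there is a
bounded symbol $m$ with
\[
  \kappa_1(m)=a,\qquad\kappa_\infty(m)=b
\]
if and only if $a=b=0$ or $1\le a\le b$. In particular,
\[
  \M_{k+1,\infty}\not\subset\M_{k,1}\quad(k\ge0),
  \qquad
  \M_{1,1}\not\subset\bigcup_{k\ge0}\M_{k,\infty}.
\]
\end{theoremA}

Thus both scales increase at every step. Moreover, a single operator can be
bounded on $W^{k,1}$ for all $k\ge1$ without having a representation
\eqref{eq:matrix} for any $k$.

The method applies to other norms built from derivatives. By a \emph{system} of
order $k$ we mean a tuple $A=(A_1,\ldots,A_n)$ of real homogeneous polynomials of
degree $k$ on $\R^d$, not all zero. Let $\spn A$ be their real linear span, and
put $\rank A:=\dim\spn A$. For scalar functions on $\T^d$ define
\[
  \norm u_{W^{A,p}}
  :=\norm{A(\partial)u}_p+\sum_{|\alpha|<k}\norm{\partial^\alpha u}_p .
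\]
We denote the corresponding multiplier algebra by $\M_{A,p}$ and its norm by
$\norm m_{A,p}$. The system $\nabla^k$ of all monomials of degree $k$ gives
$\M_{k,p}$. A system is \emph{$\C$-elliptic} if its polynomials have no common
zero in $\C^d\setminus\{0\}$.

\begin{theoremB}
Let $A$ and $B$ be systems of arbitrary orders.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rank A>\rank B$, then some $m\in\M_{A,1}\cap\M_{A,\infty}$ belongs
neither to $\M_{B,1}$ nor to $\M_{B,\infty}$.
\item If $\rank A\ge2$, then $\M_{A,1}\not\subset\M_{B,\infty}$.
\item If $d\ge3$ and both systems are $\C$-elliptic, then $\M_{A,p}=\M_{B,p}$ if
and only if $\spn A=\spn B$.
\end{enumerate}
\end{theoremB}

Finally, Theorem~A has a consequence for divergence equations.

\begin{theoremC}
For every $k\ge0$ there are a function $u\in W^{k,p}(\T^d)$ of mean zero and a
multi-index $\alpha$ with $|\alpha|=k$ such that the equation
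\[
  \sum_{|\beta|=k+1}\partial^\beta v_\beta=\partial^\alpha u
\]
has no solution with all $v_\beta\in W^{k+1,p}(\T^d)$. For $p=\infty$ one can take
$u\in C^k(\T^d)$.
\end{theoremC}

The case $k=0$ is the known failure of endpoint regularity for
$\operatorname{div}v=u$. It is due to Wojciechowski \cite{Wojciechowski} for $p=1$
and to Preiss \cite{Preiss} and McMullen \cite{McMullen} for $p=\infty$; see also
\cite{BourgainBrezis}.

Several of our tools have a history. Passing between martingales and functions
with widely separated frequencies is a device of Meyer \cite{Meyer} and Bourgain
\cite{Bourgain}. Riesz products were applied to endpoint Sobolev problems in
\cite{Wojciechowski,KW2016,KW2022}. Lemma~\ref{lem:ornstein} is a martingale form
of Ornstein's theorem, and we claim no novelty for it; compare
\cite{CFM,KK,KSW}. The main point here is to obtain upper and lower bounds for the
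\emph{same} operator on different spaces. We do this by building a positive
product of Fej\'er kernels into the operator. This factor turns every test
function into a martingale, so that upper bounds also reduce to martingale
inequalities.

Section~\ref{sec:separation} contains this construction and a general criterion
for separating multiplier algebras. Section~\ref{sec:thresholds} proves
Theorems~A and~C, and Section~\ref{sec:systems} proves Theorem~B.
Section~\ref{sec:further} lists some remaining questions.

\section{Separation of multiplier algebras}
\label{sec:separation}

We represent directions by points of the affine hyperplane
$H:=\{1\}\times\R^{d-1}$. Let $\mathcal F$ be the space of real, even, finitely
supported sequences on $\Z^d$ that vanish at the origin. A norm $N'$ is
\emph{dominated} by a norm $N$ if $N'\le CN$ on $\mathcal F$ for some constant $C$.

\begin{definition}
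Vectors $v_1,\ldots,v_r$ in a real Euclidean space form a \emph{circuit} if the
space of relations $\{z\in\R^r:\sum_jz_jv_j=0\}$ is spanned by one vector with no
zero entry. Equivalently, they form a minimal linearly dependent family.
\end{definition}

A circuit with $r=1$ consists of the zero vector. If $r\ge2$, all its vectors are
non-zero.

\begin{theorem}[Separation criterion]
\label{thm:criterion}
Let $A,B,S$ be systems and let $\theta_1,\ldots,\theta_r\in H$, $r\ge2$. Assume
that the vectors $A(\theta_j)$ are linearly independent and that the vectors
$B(\theta_j)$ form a circuit.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Neither $\norm\cdot_{B,1}$ nor $\norm\cdot_{B,\infty}$ is dominated by
$\norm\cdot_{A,1}+\norm\cdot_{A,\infty}$.
\item If any two of the vectors $S(\theta_j)$ are linearly independent, then
$\norm\cdot_{B,\infty}$ is not dominated by
$\norm\cdot_{A,\infty}+\norm\cdot_{S,1}$.
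\end{enumerate}
\end{theorem}

\paragraph{Plan of the proof.}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We consider martingales of length $L$ whose steps are parallel, in turn, to
$r$ fixed vectors. We estimate the operation that retains only the steps in the
first direction.
\item For independent vectors this operation is bounded uniformly in $L$. For a
circuit its norm is unbounded in $L^1$, and at least $cL$ in $L^\infty$.
\item For pairwise independent vectors its norm in $L^1$ is $O(\sqrt L)$. The gap
between $\sqrt L$ and $L$ separates the two endpoints.
\item We realize the operation by one Fourier multiplier. Measured in the norm of
a system $A$, this multiplier behaves like the operation for the vectors
$A(\theta_j)$.
\end{enumerate}

\subsection{Zigzag martingales}

Fix $r\ge1$. For $n\ge1$, let $j(n)\in\{1,\ldots,r\}$ be congruent to $n$
modulo $r$, and let $e_1,\ldots,e_r$ be the standard basis of $\C^r$. Adapting
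Burkholder's terminology \cite{Burkholder}, we call a bounded $\C^r$-valued
martingale $(X_n)_{n=0}^L$ a \emph{zigzag martingale} of length $L$ if
\[
  X_0=0,\qquad X_n-X_{n-1}\in\C e_{j(n)}\quad(1\le n\le L).
\]
It is \emph{dyadic} if its filtration is generated by independent symmetric signs
$\varepsilon_1,\ldots,\varepsilon_L$. A martingale starting at zero which changes
one deterministically prescribed coordinate at each step takes this form after
zero steps are inserted.

We write $X=(X^1,\ldots,X^r)$ for the final value $X_L$. For a family
$v=(v_1,\ldots,v_r)$ in a real Euclidean space, put $vX:=\sum_jX^jv_j$. Let
$C_p(v,L)$ be the best constant in
\[
  \norm{X^1}_p\le C_p(v,L)\norm{vX}_p
\]
over all zigzag martingales of length $L$. If the $v_j$ are linearly independent,
then $X^1$ is a fixed linear functional of $vX$, and hence
\begin{equation}
  \sup_LC_p(v,L)<\infty\qquad(p=1,\infty).
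  \label{eq:independent}
\end{equation}

\subsubsection{Lower bounds for circuits}

\begin{lemma}
\label{lem:sup}
Let $v$ be a circuit. For every $L\ge1$ there is a dyadic zigzag martingale of
length $L$ with
\[
  \norm{vX}_\infty\le C,\qquad\norm{X^1}_\infty\ge L/r,
\]
where $C$ depends only on $v$.
\end{lemma}

\begin{proof}
Choose a relation $z$ with $z_1=1$, and set
\[
  X_n-X_{n-1}
  :=\one_{\{\varepsilon_1=\cdots=\varepsilon_{n-1}=1\}}\,
    \varepsilon_nz_{j(n)}e_{j(n)}.
\]
Every value of $X$ has the form $qz+y$, where $q$ is an integer and
$|y_j|\le|z_j|$ for all $j$. Since $vz=0$, we get
$|vX|\le\sum_j|z_j||v_j|$. When all signs equal $1$, we have
$X^1=\lceil L/r\rceil$.
\end{proof}

\begin{lemma}[Ornstein's non-inequality for martingales]
\label{lem:ornstein}
Let $v$ be a circuit. For every $K>0$ there is a real dyadic zigzag martingale
with $\norm{vX}_1\le1$ and $\norm{X^1}_1\ge K$.
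\end{lemma}

\begin{proof}
A non-zero relation has non-zero first entry, so $|x|\le C(|vx|+|x_1|)$ on $\R^r$.
It therefore suffices to make $\norm X_1$ arbitrarily large while
$\norm{vX}_1$ stays bounded. We use induction on $r$. If $r=1$, then $v_1=0$, and
$X=K\varepsilon_1$ works.

Let $r\ge2$, and let $\pi$ be the orthogonal projection onto $v_r^\perp$. The
relations among $\pi v_1,\ldots,\pi v_{r-1}$ are obtained by deleting the last
entry from the relations among the $v_j$. These vectors thus form a circuit. By
induction, there is a real dyadic zigzag martingale with final value
$Y\in\R^{r-1}$ such that $\norm Y_1\ge K$ and
\[
  \sum_{j<r}Y^jv_j=U+gv_r,
  \qquad U\perp v_r,
  \qquad\norm U_1\le1.
\]
The scalar variable $g$ is bounded and has mean zero. Fix an integer
$N>\norm g_\infty$.

Take independent copies $(Y_{(s)},U_s,g_s)$, $1\le s\le N$, of $(Y,U,g)$, and
further independent symmetric signs $\eta_s$. Define
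\[
  w_0:=1,\qquad w_s:=w_{s-1}(1+g_s/N)(1+\eta_s).
\]
Then $w_s\ge0$ and $\E w_s=1$. Regarding $\R^{r-1}$ as a subspace of $\R^r$, put
\[
  X:=\sum_{s=1}^Nw_{s-1}
  \Bigl(\frac1NY_{(s)}+\Bigl(1+\frac{g_s}N\Bigr)\eta_se_r\Bigr).
\]
For $s=1,\ldots,N$ in turn, reveal the signs of $Y_{(s)}$ one at a time and then
reveal $\eta_s$. This exhibits $X$ as the final value of a dyadic zigzag
martingale. The component of $vX$ along $v_r$ telescopes:
\[
  vX=\frac1N\sum_{s=1}^Nw_{s-1}U_s+(w_N-1)v_r.
\]
Consequently $\norm{vX}_1\le1+2|v_r|$, whatever the value of $K$.

For the lower bound, let $G_s:=\{\eta_1=\cdots=\eta_{s-1}=1\}$. The events
$G_s\cap\{\eta_s=-1\}$ are disjoint, and on the $s$th of them the first $r-1$
coordinates of $X$ equal
\[
  Z_s:=\frac1N\sum_{t\le s}w_{t-1}Y_{(t)}.
\]
If $V$ has mean zero and $x$ is constant, then
$\E|V|\le\E|x+V|+|x|\le2\E|x+V|$. Apply this to $Z_s$, conditionally on the
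variables with index less than $s$. Since $w_{s-1}$ vanishes outside $G_s$, we
obtain $\E(|Z_s|\one_{G_s})\ge K/(2N)$. The sign $\eta_s$ is independent of
$Z_s\one_{G_s}$, and so
\[
  \norm X_1\ge\frac12\sum_{s=1}^N\E(|Z_s|\one_{G_s})\ge\frac K4.
  \qedhere
\]
\end{proof}

\subsubsection{An upper bound for pairwise independent vectors}

A step that changes the direction of a vector-valued martingale increases its
$L^1$ norm. We use this to control all steps that are not nearly parallel to the
current value. A related distinction between flat and convex steps is used in
\cite{ASW}.

\begin{lemma}
\label{lem:sqrt}
Let $r\ge2$, and assume that any two of $v_1,\ldots,v_r$ are linearly independent.
Then $C_1(v,L)\le C\sqrt L$, where $C$ depends only on $v$.
\end{lemma}

\begin{proof}
By treating real and imaginary parts separately, we may assume that $X$ is real.
The lines $\R v_j$ are distinct. Choose a smooth function $\chi$ on the unit
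sphere that equals $1$ near $\pm v_1/|v_1|$ and vanishes near $\pm v_j/|v_j|$ for
$j\ne1$. Set
\[
  \Phi(x):=\chi\Bigl(\frac x{|x|}\Bigr)\frac{\langle x,v_1\rangle}{|v_1|^2},
  \qquad
  b(x,y):=|y|-\Bigl\langle\frac x{|x|},y\Bigr\rangle
  \qquad(x\ne0),
\]
and put $\Phi(0):=0$, $b(0,y):=|y|$. Note that $0\le b(x,y)\le2|y|$. We claim that
\begin{equation}
  |\Phi(y)-\Phi(x)-\delta_{j1}t|\le C\sqrt{|y|\,b(x,y)}
  \qquad\text{whenever }y=x+tv_j.
  \label{eq:one-step}
\end{equation}

If $x=0$, the left-hand side vanishes. Let $x\ne0$. By homogeneity,
$D\Phi(x)x=\Phi(x)$, and $D\Phi(x)$ depends only on $x/|x|$. For unit vectors
$x,y$, Taylor's formula gives
\[
  |\Phi(y)-D\Phi(x)y|\le C|y-x|^2=2Cb(x,y).
\]
The bound by $2Cb(x,y)$ extends by homogeneity to all $x\ne0$ and all $y$. Hence
\[
  |\Phi(y)-\Phi(x)-tD\Phi(x)v_j|\le C'\sqrt{|y|\,b(x,y)}.
\]
If the angle between $x$ and the line $\R v_j$ is below a fixed positive constant,
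then $D\Phi(x)v_j=\delta_{j1}$, and \eqref{eq:one-step} follows. Otherwise the
component $y^\perp$ of $y$ orthogonal to $x$ satisfies $|y^\perp|\ge c|t|$, while
\[
  |y^\perp|^2=|y|^2-\langle x/|x|,y\rangle^2\le2|y|\,b(x,y).
\]
As $D\Phi$ is bounded, \eqref{eq:one-step} follows in this case too.

Now put $F_n:=vX_n$ and $b_n:=b(F_{n-1},F_n)$. The martingale property gives
\[
  \E b_n=\E|F_n|-\E|F_{n-1}|,\qquad\E|F_n|\le\E|F_L|.
\]
Summing \eqref{eq:one-step} along the martingale and applying the
Cauchy--Schwarz inequality, we find
\[
  \E|\Phi(F_L)-X^1|
  \le C\Bigl(\sum_{n=1}^L\E|F_n|\Bigr)^{1/2}
       \Bigl(\sum_{n=1}^L\E b_n\Bigr)^{1/2}
  \le C\sqrt L\,\E|F_L|.
\]
Since $|\Phi(F_L)|\le C|F_L|$, the lemma follows.
\end{proof}

\subsection{Transfer to the torus}

Fix $\theta_1,\ldots,\theta_r\in H$. For a system $A$, write
$v_A:=(A(\theta_1),\ldots,A(\theta_r))$.

\begin{proposition}[Simultaneous transference]
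\label{prop:transfer}
Let $\mathcal A$ be a finite set of systems such that $A(\theta_j)\ne0$ for all
$A\in\mathcal A$ and all $j$. Let $Y$ be the final value of a dyadic zigzag
martingale of length $L$, with $Y^1\ne0$. Then there is $m\in\mathcal F$ such that
\begin{equation}
  \frac12\,\frac{\norm{Y^1}_p}{\norm{v_AY}_p}
  \le\frac{\norm m_{A,p}}{|A(\theta_1)|}
  \le3C_p(v_A,L)
  \qquad(A\in\mathcal A,\ p=1,\infty).
  \label{eq:transfer}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: martingales on $\T^L$.}
Let $\E_n$ be the conditional expectation with respect to the first $n$
coordinates of $\T^L$. A bounded function $f$ of mean zero defines a zigzag
martingale with final value
\[
  X[f]:=\sum_{n=1}^L(\E_nf-\E_{n-1}f)\,e_{j(n)}.
\]
For $a\in\Z^L\setminus\{0\}$, put $J(a):=j(n)$, where $n$ is the largest index
with $a_n\ne0$. Then $X^j[f]$ is the part of the Fourier series of $f$ on which
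$J(a)=j$. In particular, $f\mapsto X[f]$ commutes with convolutions. The map
$f\mapsto\norm{v_AX[f]}_p$ is a norm: if $v_AX[f]=0$, then each martingale
difference $(\E_nf-\E_{n-1}f)A(\theta_{j(n)})$ vanishes, and so $f=0$.

Realize $Y$ on $\T^L$ by taking $\varepsilon_n=\operatorname{sgn}\cos y_n$. Then
$Y=X[f_0]$ with $f_0=\sum_jY^j$. Let $\varphi$ be the product of the Fej\'er
kernels of degree $D$ in the $L$ variables, and put $f_1:=\varphi*f_0$. As
$D\to\infty$, we have $\varphi*\varphi*Y^1\to Y^1$ in $L^1$. The $L^\infty$ norm
is lower semicontinuous under this convergence. We may therefore fix $D$ so that
\begin{equation}
  \norm{X^1[\varphi*f_1]}_p\ge\tfrac34\norm{Y^1}_p,
  \qquad
  \norm{v_AX[f_1]}_p\le\norm{v_AY}_p
  \label{eq:fejer}
\end{equation}
for $p=1,\infty$ and $A\in\mathcal A$; the second inequality holds for every $D$.
Let $Q:=\{-D,\ldots,D\}^L$, and let $\mathcal P$ be the finite-dimensional space
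of polynomials with spectrum in $Q\setminus\{0\}$. Thus $f_1\in\mathcal P$.

\smallskip
\emph{Step 2: separated frequencies.}
For an integer $\lambda>2D$, let $\gamma_n\in\Z^d$ be the coordinatewise integer
part of $\lambda^n\theta_{j(n)}$. Define
\[
  h_\lambda(x):=(\gamma_n\cdot x)_{n=1}^L,
  \qquad
  \xi_\lambda(a):=\sum_{n=1}^La_n\gamma_n,
  \qquad
  s_\lambda(a):=\sum_{n=1}^La_n\lambda^n.
\]
The homomorphism $h_\lambda:\T^d\to\T^L$ pulls the character with frequency $a$
back to the character with frequency $\xi_\lambda(a)$. The first coordinate of
$\xi_\lambda(a)$ is $s_\lambda(a)$, so $\xi_\lambda$ is injective on $Q$. For each
fixed $a\in\Z^L\setminus\{0\}$,
\begin{equation}
  |s_\lambda(a)|\longrightarrow\infty,
  \qquad
  \frac{\xi_\lambda(a)}{s_\lambda(a)}\longrightarrow\theta_{J(a)}
  \qquad(\lambda\to\infty).
  \label{eq:directions}
\end{equation}
Testing on characters shows that the image of Haar measure under $h_\lambda$
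converges weak$^*$ to Haar measure on $\T^L$. For every continuous vector-valued
function $g$, it follows that
\begin{equation}
  \norm{g\circ h_\lambda}_{L^q(\T^d)}\longrightarrow\norm g_{L^q(\T^L)}
  \qquad(1\le q\le\infty).
  \label{eq:equidistribution}
\end{equation}
The case $q=\infty$ follows from the finite exponents, since
$\norm{g\circ h_\lambda}_q\le\norm{g\circ h_\lambda}_\infty\le\norm g_\infty$.

Let $A\in\mathcal A$ have order $k$. For $f\in\mathcal P$ set
\[
  u_f(x):=\sum_{a\in Q\setminus\{0\}}
  \frac{\widehat f(a)}{(is_\lambda(a))^k}\,e^{i\xi_\lambda(a)\cdot x}.
\]
By homogeneity and \eqref{eq:directions}, the functions
$A(\partial)u_f-(v_AX[f])\circ h_\lambda$ and $\partial^\alpha u_f$,
$|\alpha|<k$, tend to zero uniformly. Hence \eqref{eq:equidistribution} gives
$\norm{u_f}_{W^{A,p}}\to\norm{v_AX[f]}_p$. On a finite-dimensional space, pointwise
convergence of seminorms is uniform on compact sets. Since the limit is a norm,
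\begin{equation}
  \norm{u_f}_{W^{A,p}}=(1+o(1))\norm{v_AX[f]}_p
  \qquad\text{uniformly in }f\in\mathcal P.
  \label{eq:norms}
\end{equation}
Applied to $X^1[f]$ in place of $f$, this reads
\begin{equation}
  \norm{u_{X^1[f]}}_{W^{A,p}}=(1+o(1))\,|A(\theta_1)|\,\norm{X^1[f]}_p.
  \label{eq:norms-first}
\end{equation}

\smallskip
\emph{Step 3: the multiplier.}
Define
\[
  m(\xi_\lambda(a)):=\widehat\varphi(a)
  \qquad\text{if }a\in Q\setminus\{0\}\text{ and }J(a)=1,
\]
and let $m$ vanish elsewhere. Then $m\in\mathcal F$, and $m$ depends on neither
$A$ nor $p$.

The polynomial $\mu:=\varphi\circ h_\lambda$ is non-negative. By injectivity,
$\widehat\mu(\xi_\lambda(a))=\widehat\varphi(a)$ for $a\in Q$, so $\mu$ has mean
one. Let $u$ be any trigonometric polynomial on $\T^d$. The spectrum of
$(\mu-1)*u$ lies in $\xi_\lambda(Q\setminus\{0\})$. Thus there is $f\in\mathcal P$
with
\[
  (\mu-1)*u=u_f,\qquad T_mu=u_{X^1[f]}.
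\]
Translation invariance gives $\norm{u_f}_{W^{A,p}}\le2\norm u_{W^{A,p}}$. From
\eqref{eq:norms} and \eqref{eq:norms-first} we conclude that
\[
  \norm{T_mu}_{W^{A,p}}
  \le(2+o(1))\,|A(\theta_1)|\,C_p(v_A,L)\norm u_{W^{A,p}},
\]
uniformly in $u$. In the other direction,
$T_mu_{f_1}=u_{X^1[\varphi*f_1]}$. By \eqref{eq:fejer}, \eqref{eq:norms} and
\eqref{eq:norms-first},
\[
  \norm m_{A,p}
  \ge\bigl(\tfrac34-o(1)\bigr)\,|A(\theta_1)|\,
  \frac{\norm{Y^1}_p}{\norm{v_AY}_p}.
\]
There are only finitely many pairs $(A,p)$, so \eqref{eq:transfer} holds for all
of them when $\lambda$ is large.
\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For (a), apply Proposition~\ref{prop:transfer} with $\mathcal A=\{A,B\}$. Take for
$Y$ the martingales given by Lemma~\ref{lem:ornstein}, or by Lemma~\ref{lem:sup},
for the circuit $v_B$. The resulting multipliers have arbitrarily large norm in
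$\M_{B,1}$, or in $\M_{B,\infty}$, respectively. By \eqref{eq:independent}, their
norms in $\M_{A,1}$ and $\M_{A,\infty}$ stay bounded.

For (b), take $\mathcal A=\{A,B,S\}$ and the martingale of length $L$ from
Lemma~\ref{lem:sup}. Using also Lemma~\ref{lem:sqrt} for $v_S$, we obtain
$m_L\in\mathcal F$ with
\[
  \norm{m_L}_{A,\infty}\le C,
  \qquad
  \norm{m_L}_{S,1}\le C\sqrt L,
  \qquad
  \norm{m_L}_{B,\infty}\ge cL,
\]
where $c,C>0$ do not depend on $L$. Let $L\to\infty$.
\end{proof}

Two elementary lemmas make the criterion ready for use. The first supplies the
directions, and the second produces individual multipliers.

\begin{lemma}[General position]
\label{lem:position}
Given $r$ and finitely many systems, there are $\theta_1,\ldots,\theta_r\in H$
such that, for each of these systems $A$, any $\min\{r,\rank A\}$ of the vectors
$A(\theta_j)$ are linearly independent. In particular, these vectors form a
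circuit if $\rank A=r-1$.
\end{lemma}

\begin{proof}
A homogeneous polynomial that vanishes on $H$ is zero. Hence the vectors
$A(\theta)$, $\theta\in H$, span a space of dimension $\rank A$. Each of the
finitely many Gram determinants in question is therefore a non-zero polynomial on
$H^r$. Choose a point at which their product does not vanish.
\end{proof}

\begin{lemma}[Condensation]
\label{lem:condensation}
Let $N_0$ be the supremum norm or a finite sum of norms $\norm\cdot_{A,p}$. Let
$N_1,N_2,\ldots$ be at most countably many norms of the form $\norm\cdot_{B,p}$,
none of them dominated by $N_0$. Then there is a real, even sequence
$m\in c_0(\Z^d)$ with $m(0)=0$, $N_0(m)<\infty$, and $N_s(m)=\infty$ for every
$s\ge1$.
\end{lemma}

\begin{proof}
Testing on characters gives $\sup|m|\le N_0(m)$, and the sequences with
$N_0(m)<\infty$ form a Banach space. Let $\mathcal E$ be the closure of
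$\mathcal F$ in this space. Each $N_s$ is a supremum of continuous seminorms on
$\mathcal E$, one for each trigonometric test polynomial. It is unbounded on the
unit ball, so by the Banach--Steinhaus theorem it is finite only on a meager
subset of $\mathcal E$. Baire's theorem completes the proof.
\end{proof}

\begin{corollary}
\label{cor:separation}
Let $A,B$ be systems and $\theta_1,\ldots,\theta_r\in H$. Assume that the vectors
$A(\theta_j)$ are linearly independent, while the vectors $B(\theta_j)$ are
non-zero and linearly dependent. Then some $m\in\M_{A,1}\cap\M_{A,\infty}$ lies
outside $\M_{B,1}\cup\M_{B,\infty}$. Such directions exist whenever
$\rank A>\rank B$.
\end{corollary}

\begin{proof}
A minimal dependent subfamily of the $B(\theta_j)$ is a circuit with at least two
members. Apply Theorem~\ref{thm:criterion}(a) to the corresponding directions, and
then Lemma~\ref{lem:condensation}. The last assertion follows from
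Lemma~\ref{lem:position} with $r=\rank B+1$.
\end{proof}

\section{Thresholds for Sobolev spaces}
\label{sec:thresholds}

\subsection{The torus}

Since $d\ge2$, the numbers $\rank\nabla^k=\binom{k+d-1}{d-1}$ increase strictly
with $k$, and $\rank\nabla\ge2$.

\begin{proof}[Proof of Theorem A on $\T^d$]
The restrictions on $(a,b)$ follow from \eqref{eq:known}, and $m=0$ gives $(0,0)$.
The other pairs fall into four cases.

\emph{Case 1: $1\le a=b<\infty$.}
Corollary~\ref{cor:separation}, with $A=\nabla^a$ and $B=\nabla^{a-1}$, gives a
multiplier with both thresholds equal to $a$.

\emph{Case 2: $a=b=\infty$.}
By Lemma~\ref{lem:position} and Theorem~\ref{thm:criterion}(a), the norm of
$\M_{k,1}$ is not dominated by that of $\M_{k+1,1}$. Hence it is not dominated by
the supremum norm. Apply Lemma~\ref{lem:condensation} to all $k$ at once.

\emph{Case 3: $a=1<b\le\infty$.}
For $k\ge0$, apply Lemma~\ref{lem:position} and Theorem~\ref{thm:criterion}(b) with
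\[
  A=\nabla^{k+1},\qquad B=\nabla^k,\qquad S=\nabla,\qquad r=\rank B+1.
\]
We see that the norm of $\M_{k,\infty}$ is not dominated by the sum of the norms
of $\M_{k+1,\infty}$ and $\M_{1,1}$. If $b<\infty$, take $k=b-1$. Then
Lemma~\ref{lem:condensation} gives
\[
  m\in(\M_{1,1}\cap\M_{b,\infty})\setminus\M_{b-1,\infty}.
\]
If $b=\infty$, apply that lemma to all $k$, with $N_0$ the norm of $\M_{1,1}$. In
either case $\kappa_\infty(m)=b$ and $\kappa_1(m)\le1$. The value $\kappa_1(m)=0$
is excluded because $\M_{0,1}=\M_{0,\infty}$.

\emph{Case 4: $2\le a<b\le\infty$.}
Choose $m'$ with thresholds $(a,a)$ and $m''$ with thresholds $(1,b)$, and put
$m:=m'+m''$. For $k\ge1$ we have $m''\in\M_{k,1}$, so $m\in\M_{k,1}$ exactly when
$k\ge a$. For $k\ge a$ we have $m'\in\M_{k,\infty}$, so $m\in\M_{k,\infty}$
exactly when $k\ge b$. Smaller values of $k$ are excluded by monotonicity. Thus
$m$ has thresholds $(a,b)$.
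\end{proof}

\subsection{Euclidean space}

We use the familiar extension of periodic multipliers by bump functions; compare
\cite{Jodeit}. Fix a real, even Schwartz function $\psi$ such that $\widehat\psi$
is supported in $\{|\xi|<1/2\}$ and equals $1$ on $\{|\xi|\le1/4\}$. Here
$\widehat\psi(\xi)=\int\psi(x)e^{-ix\cdot\xi}\,dx$. For a bounded sequence $m$, put
\[
  \widetilde m(\xi):=\sum_{n\in\Z^d}m(n)\widehat\psi(\xi-n)^2.
\]

\begin{lemma}
\label{lem:extension}
The function $\widetilde m$ is a multiplier of $W^{k,p}(\R^d)$ if and only if $m$
is a multiplier of $W^{k,p}(\T^d)$.
\end{lemma}

\begin{proof}
Suppose that $m$ is a multiplier. For a Schwartz function $u$ and $z\in\R^d$, let
$u_z$ be the sum of all translates of $\psi(\cdot-z)u$ by elements of $2\pi\Z^d$.
Computing the Fourier coefficients of $u_z$, we get
\[
  (2\pi)^d\int\psi(x-z)\widehat{u_z}(n)e^{in\cdot x}\,dz
  =\int(\psi*\psi)(x-y)e^{in\cdot(x-y)}u(y)\,dy.
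\]
Multiplying by $m(n)$ and summing yields
\[
  T_{\widetilde m}u(x)=(2\pi)^d\int_{\R^d}\psi(x-z)(T_mu_z)(x)\,dz.
\]
By the Leibniz rule and the rapid decay of $\psi$,
\begin{align*}
  \norm{T_{\widetilde m}u}_{W^{k,1}(\R^d)}
  &\le C\int\norm{u_z}_{W^{k,1}(\T^d)}\,dz\le C'\norm u_{W^{k,1}(\R^d)}
  &&\text{if }p=1,\\
  \norm{T_{\widetilde m}u}_{W^{k,\infty}(\R^d)}
  &\le C\sup_z\norm{u_z}_{W^{k,\infty}(\T^d)}\le C'\norm u_{W^{k,\infty}(\R^d)}
  &&\text{if }p=\infty.
\end{align*}

Conversely, suppose that $\widetilde m$ is a multiplier. Choose a Schwartz
function $\eta$ with no zero in $[-\pi,\pi]^d$ and with $\widehat\eta$ supported
in $\{|\xi|\le1/4\}$. For every trigonometric polynomial $w$ we have
$T_{\widetilde m}(\eta w)=\eta\,T_mw$. Therefore
\[
  \norm{T_mw}_{W^{k,p}(\T^d)}
  \le C\norm{T_{\widetilde m}(\eta w)}_{W^{k,p}(\R^d)}
  \le C'\norm w_{W^{k,p}(\T^d)}.
  \qedhere
\]
\end{proof}

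The relations \eqref{eq:known} hold on $\R^d$ for the same reasons as on $\T^d$.
Lemma~\ref{lem:extension} thus completes the proof of Theorem~A.

\begin{remark}
All our periodic examples are real and even, tend to zero at infinity, and vanish
at the origin. Their extensions are smooth and vanish on $\{|\xi|\le1/2\}$. On
functions with spectrum outside a fixed ball about the origin,
$\norm{\nabla^ku}_p$ is equivalent to $\norm u_{W^{k,p}}$. Inserting a smooth
frequency cutoff shows that the examples have the same thresholds on the
homogeneous spaces $\dot W^{k,p}(\R^d)$.
\end{remark}

\subsection{Divergence equations}

\begin{proof}[Proof of Theorem C]
Choose $m$ on $\Z^d$ with $\kappa_1(m)=\kappa_\infty(m)=k+1$. The operator $T_m$
acts continuously on distributions. Approximation by Fej\'er means shows that it
maps $W^{k+1,p}$ into itself. Let $E$ be the subspace of functions of mean zero in
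$W^{k,1}(\T^d)$ if $p=1$, and in $C^k(\T^d)$ if $p=\infty$.

Suppose that the equation were solvable for every $u\in E$ and every $|\alpha|=k$.
Then
\[
  \partial^\alpha T_mu=\sum_{|\beta|=k+1}\partial^\beta T_mv_\beta\in L^p.
\]
By the closed graph theorem, $\partial^\alpha T_m:E\to L^p$ would be bounded for
each such $\alpha$. Since $T_mu$ has mean zero, Poincar\'e's inequality would also
bound its derivatives of lower order. Hence $m\in\M_{k,p}$, a contradiction.
\end{proof}

\section{Recovering a system from its multipliers}
\label{sec:systems}

Part (i) of Theorem~B is contained in Corollary~\ref{cor:separation}. For (ii),
let $r=\rank B+1$ and choose $l$ with $\rank\nabla^l\ge r$. By
Lemma~\ref{lem:position}, Theorem~\ref{thm:criterion}(b) applies with
$(\nabla^l,B,A)$ in place of $(A,B,S)$. Thus $\norm\cdot_{B,\infty}$ is not
dominated by $\norm\cdot_{A,1}$, and Lemma~\ref{lem:condensation} gives (ii).

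For (iii) we use Bertini's theorem for linear systems without base points
\cite[Corollary~III.10.9]{Hartshorne}, in the following form. Let $V$ be a complex
space of homogeneous polynomials of a fixed positive degree, with no common zero
in $\C^d\setminus\{0\}$. Then every $g\in V$ outside a proper algebraic subset is
\emph{nonsingular}: $g$ and $\nabla g$ have no common zero in
$\C^d\setminus\{0\}$. If $d\ge3$, a nonsingular polynomial is irreducible over
$\C$. Indeed, two non-constant factors would have a common non-zero root, and
$\nabla g$ would vanish there.

\begin{proof}[Proof of Theorem B\textup{(iii)}]
Equal spans give equivalent norms. Conversely, assume $\M_{A,p}=\M_{B,p}$. By
part (i), the two systems have the same rank $n$. By ellipticity, neither
$A(\theta)$ nor $B(\theta)$ vanishes on $H$. Corollary~\ref{cor:separation},
applied in both directions, shows that a finite family $(A(\theta_j))$ is
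independent if and only if $(B(\theta_j))$ is. Consequently,
\begin{equation}
  \dim\spn\{A(\theta):\theta\in Z\}=\dim\spn\{B(\theta):\theta\in Z\}
  \qquad(Z\subset H).
  \label{eq:ranks}
\end{equation}
A $\C$-elliptic system has rank one exactly when its order is zero. We may
therefore assume that $n\ge2$ and that both orders are positive.

Let $\mathcal U$ be the set of $g\in\spn B$ that take both signs on $H$. It is open
in $\spn B$. It is non-empty, because $B(\theta)$ and $B(\theta')$ are independent
for some $\theta,\theta'\in H$. A proper algebraic subset of the complex span of
$B$ is nowhere dense in the real span. By Bertini's theorem, the nonsingular
polynomials are therefore dense in $\mathcal U$.

Take a nonsingular $g\in\mathcal U$, and let $Z$ be its zero set in $H$. This set
is non-empty. The vectors $B(\theta)$, $\theta\in Z$, span a space of dimension at
most $n-1$. By \eqref{eq:ranks}, the same is true for $A$, so some non-zero
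$f\in\spn A$ vanishes on $Z$.

We claim that $g$ divides $f$. At a point of $Z$, Euler's identity and
nonsingularity show that one of $\partial_2g,\ldots,\partial_dg$ is non-zero. Near
that point, the zero set of $g$ in $\{1\}\times\C^{d-1}$ is the graph of a
holomorphic function taking real values at real points. The polynomial $f$
vanishes on the real part of this graph, and hence, by the identity theorem, on a
neighborhood of the point in the graph. Thus $f$ vanishes on a non-empty open
subset of the irreducible projective hypersurface $\{g=0\}$. It then vanishes on
the whole hypersurface, and the Nullstellensatz proves the claim.

It follows that the order of $B$ is at most the order of $A$. By symmetry the
orders are equal. Hence $f$ is a constant multiple of $g$, and $g\in\spn A$. This
holds for a dense subset of $\mathcal U$, so $\spn B\subset\spn A$. The two spaces
have the same dimension and therefore coincide.
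\end{proof}

\section{Further remarks and open problems}
\label{sec:further}

\begin{enumerate}

\item \textbf{Systems in the plane.}
Theorem~B(i) shows that the multiplier algebra determines the rank in every
dimension $d\ge2$. The proof of part (iii) needs $d\ge3$. For example, the
$\C$-elliptic systems $(\xi_1,\xi_2)$ and $(\xi_1^3,\xi_2^3)$ have the same
independent families of real directions, so Corollary~\ref{cor:separation} does
not distinguish them. We do not know whether they have the same multipliers.

\item \textbf{Inclusions for general systems.}
Let $A$ and $B$ be $\C$-elliptic. If $\M_{A,p}\subset\M_{B,p}$, then
Corollary~\ref{cor:separation} shows that independence of $(A(\theta_j))$ implies
independence of $(B(\theta_j))$. Which further conditions, if any, are needed for
the converse?

\item \textbf{The structure of $\M_{k,1}$.}
Formula \eqref{eq:matrix} describes $\M_{k,\infty}$, and Theorem~A rules out the
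same description of $\M_{k,1}$ for $k\ge1$. For $1\le a<\infty$, the examples
constructed in its proof all lie in $\M_{1,1}+\M_{a,\infty}$. Do $\M_{1,1}$ and
$\M_{k,\infty}$ together generate the Banach algebra $\M_{k,1}$ when $k\ge2$?

\end{enumerate}

\end{document}
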